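\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pa}{\mathrm{pa}}
\newcommand{\ci}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\cd}{\,|\,}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}

\title{Conditions on Individual Mechanisms that Imply\\ Causal Faithfulness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a condition on a single causal mechanism, called quadratic completeness, and prove that a structural causal model is faithful whenever each of its mechanisms satisfies it. Unobserved confounding is allowed, and the mechanisms may be tuned to one another in any way. In fact, a connecting walk cannot be cancelled once the condition holds along the walk and on the conditioning set, whatever the rest of the model is. The condition holds for a residual set of smooth conditional densities, for almost every parameter of an explicit exponential family, and almost surely under a class of logistic Gaussian process priors. For sparse graphs and any compact class of such mechanisms, we derive the form of strong faithfulness that learning algorithms need, with a constant that does not depend on the number of nodes. The Markov equivalence class can then be recovered uniformly from logarithmically many samples.
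\end{abstract}

\section{Introduction}

Constraint-based structure learning reconstructs a causal graph, up to Markov equivalence, from the conditional independencies of the observed distribution \citep{sgs00}. When the data come from a \emph{structural causal model} (SCM), every separation in the graph yields a conditional independence. The standard algorithms also use the converse, which is the assumption of \emph{faithfulness}. It fails when the contributions of different paths cancel, and in general its failure cannot be detected from the data \citep{zs08}.

The usual defence of faithfulness is that cancellation is atypical. The unfaithful parameters form a null set in linear Gaussian models \citep{sgs00} and in discrete models \citep{meek95}. \citet{bfm24} extended this to conditional exponential families, and proved that the faithful models are open and dense in several nonparametric classes, also with latent variables. All these results concern the \emph{joint} choice of the mechanisms. They are therefore open to a well-known objection: in a system that was designed or has evolved, one mechanism may be adjusted precisely so as to offset another \citep{car01,hoo01,and13}; see \citet{wei18} for a reply. A second difficulty is statistical. Faithfulness does not give uniform consistency \citep{rssw03}. Uniform guarantees assume \emph{strong faithfulness} instead \citep{zs03,kb07,cmkr12}, and because of near-cancellations this fails on a large part of the linear Gaussian parameter space \citep{urby13}.

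Many weaker assumptions have been proposed \citep{rsz06,sz14,ru18,ws21}, but they too restrict how the mechanisms fit together. Faithfulness is known to be automatic for some special graphs or joint laws, such as Gaussian trees \citep{bgm00} and totally positive undirected models \citep{fal17}. \citet{ss22} looked for conditions on the \emph{individual} functions of an SCM. They found such conditions for one consequence of faithfulness, the converse pairwise Markov property. Their correctness theorem also needs ordered upward- and downward-stability, which they had to assume, and whose study for SCMs they left open. \citet{vol26} have recently constructed broad families of nonparametric cancellations in which each function depends on all its arguments.

In this paper, we show that a condition on individual mechanisms implies all of faithfulness, on every directed ancestral graph. A mechanism is \emph{complete} if the law of its output determines the law of its input, that is, if its mixture densities satisfy no accidental linear relation. We ask that they satisfy no accidental quadratic relation either; see Definition~\ref{def:qc}. We prove that a connecting walk produces dependence as soon as the mechanisms on the walk and in the conditioning set are \emph{quadratically complete}; see Theorem~\ref{thm:walk}. All other mechanisms are unrestricted, and may have been built for the purpose of cancelling the walk. Faithfulness follows when every mechanism satisfies the condition; see Theorem~\ref{thm:main}.

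We then show that the condition is generic in several families, including the family of all smooth positive conditional densities on a cube; see Theorem~\ref{thm:generic}. In these families the faithful models contain a \emph{product} of generic sets, one for each node. This is stronger than being generic, and it is false for linear Gaussian models; see Example~\ref{ex:linear}. It means that no coordination between typical mechanisms can produce a cancellation. Finally, for compact classes of quadratically complete mechanisms on sparse graphs, we rule out near-cancellations and obtain uniform consistency in high dimensions; see Theorems~\ref{thm:strong} and~\ref{thm:learn}.

Completeness itself is classical, as the identifiability of mixtures \citep{tei61}, and versions of it were shown to be generic by \citet{mat96} and \citet{andr17}. To our knowledge, the quadratic condition and its connection with faithfulness are new.

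The paper is organized as follows. Section~\ref{sec:prelim} collects definitions and known results. Section~\ref{sec:qc} introduces the condition, and Section~\ref{sec:faith} derives faithfulness from it. In Section~\ref{sec:specific}, we verify the condition for specific families of SCMs. Section~\ref{sec:uniform} deals with structure learning from finite samples, and Section~\ref{sec:summary} contains a summary and discussion.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and connecting walks}

Our graphs $G=(V,E)$ are finite and simple, with \emph{arrows} $a\to b$ and \emph{arcs} $a\leftrightarrow b$. Causal graphs are \emph{directed ancestral graphs} \citep{rs02}: they have no directed cycle, and no arc joins a node to one of its ancestors. Those without arcs are the directed acyclic graphs (DAGs). We write $\pa(v)$ for the set of parents of $v$, and number the nodes so that parents precede their children.

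A \emph{walk} may repeat nodes and edges, and may consist of a single node. Its length is its number of edges. An inner occurrence of a node on a walk is a \emph{collider} if both neighbouring edges have an arrowhead at it, and a \emph{non-collider} otherwise. A walk is \emph{connecting given} $C$ if its colliders are in $C$, while its non-colliders and endpoints are outside $C$.

Separation means $m$-separation. Thus disjoint sets $A$ and $B$ fail to be separated given $C$ if some path between them has no non-collider in $C$, and has each collider in $C$ or among the ancestors of $C$. Such a path yields a connecting walk with the same endpoints: at each collider outside $C$, follow a shortest directed path to $C$ and come back along it. A graph is \emph{maximal} if any two non-adjacent nodes are separated by some set. Two graphs are \emph{Markov equivalent} if they have the same separations.

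\subsection{Dependence and genericity}

All random elements take values in standard Borel spaces, and all functions are Borel. We call two random elements \emph{dependent} if they are not independent. In particular, $Y$ and $Y$ are dependent if and only if $Y$ is not almost surely constant. Conditional laws are taken to be regular. Independence can be checked on countable generating algebras, so the conditioning values under which a given pair is dependent form a Borel set. If this set has positive probability, then the pair is not conditionally independent.

A subset of a completely metrizable space is \emph{residual} if it contains a countable intersection of open dense sets. Residual sets are dense, and their complements are called \emph{meagre}.

\subsection{Structural causal models and their mechanisms}

We use the SCMs of \citet{ss22}, with each noise split into a confounded part and a private part. An SCM with graph $G$ consists of equations
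\[
X_v=\phi_v(X_{\pa(v)},L_v,\eta_v),\qquad v\in V.
\]
The $\eta_v$ are mutually independent, and independent of $(L_v)_{v\in V}$. For disjoint $A$ and $B$, we have $L_A\ci L_B$ if and only if no arc joins $A$ to $B$. Nothing else is assumed about the law of the $L_v$, and they may be omitted when $G$ is a DAG.

We call $U_v=(X_{\pa(v)},L_v)$ the \emph{input} of $v$. As \emph{input space} we may take any Borel set that contains $U_v$ almost surely. The \emph{mechanism} of $v$ is the Markov kernel $K_v$ that sends a point $u$ of the input space to the law of $\phi_v(u,\eta_v)$.

The law $P$ of $(X_v)_{v\in V}$ is \emph{Markovian} to $G$ if $X_A\ci X_B\cd X_C$ whenever $A$ and $B$ are separated given $C$. It is \emph{faithful} to $G$ if the converse holds as well.

\begin{lemma}[{\citealp[Section 6.1]{ss22}}]\label{lem:markov}
The distribution of an SCM is Markovian to its graph.
\end{lemma}

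\section{A condition on a single mechanism}\label{sec:qc}

We start with an example that explains why one might not expect a useful condition of this kind to exist.

\begin{example}[Typical linear mechanisms can cancel]\label{ex:linear}
Let the $\eta_v$ be standard normal, and let
\[
X_1=\eta_1,\qquad X_2=aX_1+\eta_2,\qquad X_3=bX_2+cX_1+\eta_3 .
\]
Then $X_1\ci X_3$ when $c=-ab$. Suppose that we admit only $a\in D_2\subseteq\R$ and $(b,c)\in D_3\subseteq\R^2$, where both sets have full Lebesgue measure. The map $(a,b)\mapsto(b,-ab)$ is a diffeomorphism from $\{b\ne0\}$ onto its image. Hence almost every $(a,b)$ satisfies both $a\in D_2$ and $(b,-ab)\in D_3$, and unfaithful models remain. The same argument applies to residual sets.
\end{example}

Let $K$ be a Markov kernel from $\cU$ to $\mathcal Z$. We call $K$ \emph{positive} if it has a strictly positive density $k(z\cd u)$ with respect to a $\sigma$-finite measure $\nu$ that is not concentrated at one point. For a finite signed measure $\mu$ on $\cU$, put
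\[
K\mu(z)=\int k(z\cd u)\,\mu(du),
\]
which is defined for $\nu$-almost every $z$. We call $K$ \emph{complete} if $K\mu=0$ almost everywhere only when $\mu=0$. The third mechanism in Example~\ref{ex:linear} is not complete. Completeness would exclude that cancellation, but it does not exclude those caused by conditioning.

\begin{example}[Completeness is not sufficient]\label{ex:complete}
Let $X_1=\eta_1$ and $X_2=X_1+\eta_2$ with standard normal noises. Let $X_3=(X_1,X_2)+\eta_3$, where $\eta_3$ is bivariate normal with concentration matrix $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. All three mechanisms are complete, since convolution with a Gaussian is injective. Given $X_3$, the concentration matrix of $(X_1,X_2)$ is
\[
\begin{pmatrix}2&-1\\-1&1\end{pmatrix}+\begin{pmatrix}2&1\\1&2\end{pmatrix}=\begin{pmatrix}4&0\\0&3\end{pmatrix}.
\]
Thus $X_1\ci X_2\cd X_3$, although $1\to2$.
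\end{example}

Conditional independence is a quadratic identity between densities, which suggests the following definition.

\begin{definition}[Quadratic completeness]\label{def:qc}
A \emph{quadratic form} of a positive kernel $K$ is a function
\[
z\mapsto F\big(K\mu_1(z),\dots,K\mu_r(z)\big),
\]
where $\mu_1,\dots,\mu_r$ are linearly independent finite signed measures on $\cU$, and $F$ is a non-zero real homogeneous polynomial of degree two. We say that $K$ is \emph{quadratically complete} if it is positive and no finite product of its quadratic forms vanishes $\nu$-almost everywhere.
\end{definition}

The definition involves neither a graph nor any other mechanism. It implies completeness, since $(K\mu)^2$ is a quadratic form when $\mu\ne0$. For a node without input, $\cU$ is a single point, and the condition only says that the variable is not constant.

The next lemma contains everything we use about such kernels. Part (a) says that dependence is transmitted along an arrow. Part (b) says that conditioning on the output preserves dependence and opens colliders. The latter is a relative of weak transitivity, which also underlies the argument of \citet{meek95}.

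\begin{lemma}\label{lem:key}
Let $U,A,A_1,B_1,\dots,A_q,B_q$ be functions of a random element $T$. Suppose that, given $T$, the variable $Z$ has law $K(\cdot\cd U)$, where $K$ is quadratically complete.
\begin{enumerate}[(a)]
\item $Z$ is not almost surely constant. If $A$ and $U$ are dependent, then so are $A$ and $Z$.
\item Suppose that, for every $t$, either $A_t$ and $B_t$ are dependent, or both pairs $(A_t,U)$ and $(B_t,U)$ are dependent. Then, for a set of $z$ of positive probability, all the pairs $(A_t,B_t)$ are dependent under the conditional law given $Z=z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a bounded real function $Y$ of $T$, let $\mu_Y$ be the signed measure $D\mapsto\E[Y\mathbf 1_{\{U\in D\}}]$ on $\cU$. In particular, $\mu_1$ is the law of $U$. The variable $Z$ has the strictly positive density $K\mu_1$, so its law is equivalent to $\nu$. By Bayes' formula,
\begin{equation}\label{eq:bayes}
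\E[Y\cd Z=z]=K\mu_Y(z)/K\mu_1(z).
\end{equation}
Note also that if $A$ and $U$ are dependent, then $\mu_Y\neq0$ for some centred indicator $Y=\mathbf 1_{\{A\in D\}}-\mathbb P(A\in D)$.

(a) The first claim holds because $\nu$ is not concentrated at a point. For the second, take $Y$ as above. By completeness and \eqref{eq:bayes}, $\E[Y\cd Z]$ is not almost surely zero, whereas $\E Y=0$.

(b) Fix $t$, and let $Y=f(A_t)$ and $Y'=g(B_t)$ be bounded with mean zero. By \eqref{eq:bayes},
\begin{equation}\label{eq:cov}
\mathrm{Cov}(Y,Y'\cd Z=z)=\frac{K\mu_{YY'}(z)\,K\mu_1(z)-K\mu_Y(z)\,K\mu_{Y'}(z)}{K\mu_1(z)^2}.
\end{equation}
Choose a basis $\rho_1,\dots,\rho_r$ of the span of the four measures in \eqref{eq:cov}. If $\mu_Y=\sum_a c_a\rho_a$, let $\ell_Y$ be the linear polynomial $\sum_a c_ax_a$, and define $\ell_{Y'}$, $\ell_{YY'}$, and $\ell_1$ in the same way. The numerator of \eqref{eq:cov} is $F(K\rho_1,\dots,K\rho_r)$, where
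\[
F=\ell_{YY'}\,\ell_1-\ell_Y\,\ell_{Y'} .
\]
We show that $f$ and $g$ can be chosen so that $F\ne0$. At the point $x^*=(\rho_1(\cU),\dots,\rho_r(\cU))$ we have $\ell_1=1$, $\ell_Y=\ell_{Y'}=0$, and $\ell_{YY'}=\E[YY']$.

If $A_t$ and $B_t$ are dependent, choose $f$ and $g$ with $\E[YY']\ne0$. Then $F(x^*)\ne0$. Otherwise, choose them with $\mu_Y\ne0$ and $\mu_{Y'}\ne0$. The polynomials $\ell_Y$ and $\ell_{Y'}$ are then non-zero and vanish at $x^*$, so neither is a multiple of $\ell_1$. By unique factorization, $\ell_1$ does not divide $\ell_Y\ell_{Y'}$, and again $F\ne0$.

Thus, for each $t$, the numerator of some conditional covariance \eqref{eq:cov} is a quadratic form of $K$. The product of these $q$ forms is non-zero on a set of positive $\nu$-measure, and at almost every point of this set all $q$ pairs are dependent.
\end{proof}

\section{Faithfulness under quadratic completeness}\label{sec:faith}

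We first work in a setting where nothing is assumed about how the inputs are produced. This will let us ignore all nodes away from a given walk, and it will also let us pass to limits in Section~\ref{sec:uniform}.

\begin{definition}[Sequential model]\label{def:seq}
Let $R$ be a finite set disjoint from $\{1,\dots,m\}$. A \emph{sequential model} consists of random elements $(Y_a)_{a\in R},U_1,Y_1,\dots,U_m,Y_m$ and a graph $H$ on $R\cup\{1,\dots,m\}$ such that:
\begin{enumerate}[(i)]
\item given $(Y_R,U_1,Y_1,\dots,U_{v-1},Y_{v-1},U_v)$, the law of $Y_v$ is $K_v(\cdot\cd U_v)$, where $K_v$ is quadratically complete;
\item every arrow $a\to v$ of $H$ has $v\notin R$, has $a\in R$ or $a<v$, and $Y_a$ is almost surely a function of $U_v$;
\item every arc $a\leftrightarrow b$ of $H$ has $a,b\in R$, and $Y_a$ and $Y_b$ are dependent;
\item no $Y_a$ with $a\in R$ is almost surely constant.
\end{enumerate}
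\end{definition}

Removing a collider cuts a walk into pieces, and we need these pieces to carry dependence for one and the same value of the conditioning variables. For this reason the induction is over finite families of walks.

\begin{proposition}\label{prop:seq}
In a sequential model, let $C\subseteq\{1,\dots,m\}$, and let $\omega_1,\dots,\omega_q$ be walks in $H$ that are connecting given $C$. Denote the endpoints of $\omega_t$ by $a_t$ and $b_t$; they may coincide. Then, for a set of $y$ of positive probability, all the pairs $(Y_{a_t},Y_{b_t})$ are dependent under the conditional law given $Y_C=y$.
\end{proposition}

\begin{proof}
We use induction on $m$. If $m=0$, then $C=\varnothing$ and $H$ has only arcs. Any inner node of a walk would be a collider, so each $\omega_t$ is a single node or a single arc. The claim follows from (iii) and (iv).

Let $m\geq1$. Put $C'=C\setminus\{m\}$ and $T=(Y_R,U_1,Y_1,\dots,U_m)$, and let $P_y$ be the conditional law given $Y_{C'}=y$. Since $Y_{C'}$ is a function of $T$, for almost every $y$ it remains true under $P_y$ that $Y_m$ has law $K_m(\cdot\cd U_m)$ given $T$. The functional relations in (ii) also hold under $P_y$ for almost every $y$. Every edge of $H$ at $m$ is an arrow into $m$, so every inner occurrence of $m$ on a walk is a collider. Deleting $m$, $U_m$, and $Y_m$ leaves a sequential model, to which we apply the induction hypothesis. There are two cases.

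First, suppose that $m\notin C$. Then $m$ can occur on $\omega_t$ only as an endpoint. We form a new family of walks. Keep the walks that avoid $m$, and discard those with $a_t=b_t=m$. Up to reversal, each remaining walk has the form $a_t\cdots u_t\to m$, and we replace it by $a_t\cdots u_t$. Here $u_t\notin C$, because $u_t$ is a non-collider or an endpoint of $\omega_t$. The new walks therefore avoid $m$ and are connecting given $C$.

By induction, for a set of $y$ of positive probability, all the new walks have dependent endpoints under $P_y$. Fix such a $y$. For a shortened walk, $Y_{u_t}$ is a function of $U_m$, so $Y_{a_t}$ and $U_m$ are dependent. By Lemma~\ref{lem:key}(a), $Y_{a_t}$ and $Y_m$ are dependent. The same lemma shows that $Y_m$ is not constant under $P_y$, which is the claim for the discarded walks.

Secondly, suppose that $m\in C$, so that $m$ is not an endpoint. Again keep the walks that avoid $m$. Any other walk begins with $a_t\cdots u_t\to m$ and ends with $m\leftarrow w_t\cdots b_t$, where we have displayed the first and the last occurrence of $m$. Replace it by the two walks $a_t\cdots u_t$ and $w_t\cdots b_t$. As before, $u_t,w_t\notin C$, so all the new walks avoid $m$ and are connecting given $C'$.

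By induction, for a set of $y$ of positive probability, they all have dependent endpoints under $P_y$. Fix such a $y$. For a kept walk, $Y_{a_t}$ and $Y_{b_t}$ are dependent. For a replaced walk, $Y_{u_t}$ and $Y_{w_t}$ are functions of $U_m$, so both $(Y_{a_t},U_m)$ and $(Y_{b_t},U_m)$ are dependent. We may thus apply Lemma~\ref{lem:key}(b) under $P_y$. It gives a set of $z$ of positive $P_y$-probability for which all the pairs $(Y_{a_t},Y_{b_t})$ are dependent given $Y_{C'}=y$ and $Y_m=z$. Bayes' formula provides a version of this conditional law that is jointly measurable in $(y,z)$, and integrating over $y$ completes the proof.
\end{proof}

We now return to SCMs.

\begin{theorem}\label{thm:walk}
Consider an SCM with graph $G$, and let $\omega$ be a walk between distinct nodes $i$ and $j$ that is connecting given $C$. Suppose that the nodes on $\omega$ and the nodes in $C$ have quadratically complete mechanisms. Then $X_i$ and $X_j$ are not conditionally independent given $X_C$, whatever the other mechanisms are.
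\end{theorem}

\begin{proof}
Let $W$ consist of the nodes on $\omega$ and those in $C$, in the order of $G$. For $v\in W$, let $Y_v=X_v$, and let $U_v$ be the input of $v$. For each endpoint $a$ of an arc of $\omega$, introduce a new node $a^*$ with $Y_{a^*}=L_a$, and let $R$ be the set of these nodes. Replace each arc $a\leftrightarrow b$ of $\omega$ by $a\leftarrow a^*\leftrightarrow b^*\to b$. The result is a walk that is still connecting given $C$. Let $H$ be the graph on $R\cup W$ formed by its edges.

This is a sequential model. Indeed, the variables conditioned on in (i) are functions of $(L_a)_{a\in V}$ and of the $\eta_w$ with $w<v$, so they are jointly independent of $\eta_v$. Property (ii) holds by the definition of the input. Properties (iii) and (iv) hold since $L_a$ and $L_b$ are dependent whenever $a\leftrightarrow b$. Now apply Proposition~\ref{prop:seq} with $q=1$.
\end{proof}

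Our main result follows.

\begin{theorem}\label{thm:main}
If every mechanism of an SCM is quadratically complete, then its distribution is faithful to its graph.
\end{theorem}

\begin{proof}
The distribution is Markovian by Lemma~\ref{lem:markov}. If $A$ and $B$ are not separated given $C$, then a connecting walk joins some $i\in A$ to some $j\in B$. By Theorem~\ref{thm:walk}, $X_i\ci X_j\cd X_C$ fails, and hence so does $X_A\ci X_B\cd X_C$.
\end{proof}

\begin{remark}[Ordered stability]
Ordered upward-stability says that $X_i\ci X_j\cd X_C$ persists when an ancestor of $i$ or $j$ is added to $C$. Ordered downward-stability says that it persists when we remove from $C$ a node that is not an ancestor of $i$, $j$, or the rest of $C$. Separation has both properties \citep{sad17}. Theorem~\ref{thm:main} therefore gives a condition on the individual equations that implies both, which is the part left as an assumption by \citet{ss22}.
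\end{remark}

\begin{remark}[Hidden nodes and tied mechanisms]
Theorem~\ref{thm:main} can also be applied to a DAG with hidden nodes. It then shows that the observed margin is faithful to the corresponding ancestral graph of \citet{rs02}. A hidden node without parents only has to be non-constant. Moreover, the same mechanism may be used at many nodes, as in a time-homogeneous process. Results on generic joint parameters do not apply directly to such models, since tied parameters already form a negligible set.
\end{remark}

\section{Specialization to specific SCMs}\label{sec:specific}

In this section, we show that quadratic completeness is generic in several families. A signed measure on $\cU^2$ is \emph{symmetric} if it is invariant under exchange of the two coordinates. For a bounded density $k$ and a finite symmetric signed measure $\sigma$, put
\[
K^{(2)}\sigma(z)=\int k(z\cd u)\,k(z\cd u')\,\sigma(du,du').
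\]
We write $f\otimes g$ for the function $f(u)g(u')$ and $f\oplus f$ for $f(u)+f(u')$. A symmetric map $t$ on $\cU^2$ \emph{separates pairs} if $t(u,u')=t(w,w')$ only when $(w,w')$ equals $(u,u')$ or $(u',u)$.

\begin{lemma}\label{lem:crit}
\begin{enumerate}[(a)]
\item Let $k$ be a bounded, strictly positive Lebesgue density on an interval, continuous in $z$. Suppose that $K^{(2)}\sigma$ vanishes on a non-empty open interval only when $\sigma=0$. Then $K$ is quadratically complete.
\item Let $t$ be a map into a standard Borel space that separates pairs, and let $h>0$ be a bounded symmetric function. If $\sigma$ is symmetric and the image of $h\sigma$ under $t$ is zero, then $\sigma=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A quadratic form equals $K^{(2)}\sigma$ with $\sigma=\sum_{a,b}F_{ab}\,\mu_a\otimes\mu_b$, where $(F_{ab})$ is a non-zero symmetric matrix. The product measures $\mu_a\otimes\mu_b$ are linearly independent, so $\sigma\ne0$. As $K^{(2)}\sigma$ is continuous, it is non-zero on an open dense set. A finite intersection of such sets is open and non-empty.

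(b) Fix a Borel linear order on $\cU$. Since $t$ is injective on $\{u\le u'\}$, it maps each symmetric Borel set $D$ to a Borel set \citep[Theorem 15.1]{kec95}, and $D=t^{-1}(t(D))$. Hence $h\sigma$ vanishes on symmetric sets, and so it annihilates bounded symmetric functions. Being symmetric, it annihilates all bounded functions. Thus $h\sigma=0$, and $\sigma=0$.
\end{proof}

\subsection{Smooth conditional densities}

Let $\cU=[0,1]^d$ and $0\le r\le\infty$. Let $\mathcal D^r_d$ be the space of strictly positive functions $k\in C^r(\cU\times[0,1])$ with $\int_0^1k(z\cd u)\,dz=1$ for all $u$, in the $C^r$ topology. It is an open subset of a closed affine subspace of $C^r$, so it is completely metrizable.

\begin{proposition}\label{prop:baire}
The quadratically complete densities are residual in $\mathcal D^r_d$.
\end{proposition}

\begin{proof}
Fix a non-empty open interval $I\subseteq[0,1]$ with rational endpoints, monomials $f$ and $g$ in $u$, and an integer $q\ge1$. Let $\mathcal F$ be the set of $k$ for which some symmetric $\sigma$ of total variation at most one satisfies
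\[
K^{(2)}\sigma=0\ \text{ on } I,\qquad \Big|\int f\otimes g\,d\sigma\Big|\ge 1/q .
\]
By Lemma~\ref{lem:crit}(a) and the Weierstrass theorem, every $k$ that is not quadratically complete belongs to one of these countably many sets. Each $\mathcal F$ is closed, by weak-$*$ compactness of the unit ball of measures on $\cU^2$. It remains to show that its complement is dense.

Polynomials are dense in $C^r$. Subtracting $\int_0^1k_0(z\cd u)\,dz-1$ from an approximating polynomial $k_0$, we see that the polynomials in $\mathcal D_d^r$ are dense in $\mathcal D_d^r$. For such a $k_0$, consider
\[
k(z\cd u)=k_0(z\cd u)+\varepsilon f(u)\Big(e^{z}-\int_0^1e^y\,dy\Big)+\varepsilon g(u)\Big(e^{3z}-\int_0^1e^{3y}\,dy\Big).
\]
This belongs to $\mathcal D_d^r$ for small $\varepsilon>0$, and tends to $k_0$ as $\varepsilon\to0$. For symmetric $\sigma$, the function $K^{(2)}\sigma$ is a combination of the exponentials $e^{bz}$, $b\in\{0,1,2,3,4,6\}$, with coefficients that are polynomials in $z$. The coefficient of $e^{4z}$ is $2\varepsilon^2\int f\otimes g\,d\sigma$. On any interval, distinct exponentials are linearly independent over the polynomials. Hence $K^{(2)}\sigma=0$ on $I$ forces $\int f\otimes g\,d\sigma=0$, and $k\notin\mathcal F$.
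\end{proof}

\subsection{A parametric family}

In view of Example~\ref{ex:linear}, one may suspect that infinitely many parameters are needed. This is not so. Let $\cU=[0,1]^d$, and let $\psi(u)\in\R^e$, where $e=d(d+3)/2$, list the monomials of degree one and two in $u$. Fix $0<a_1<\dots<a_p$. For $\beta\in\R^p$ and $\Theta\in\R^{p\times e}$, consider the exponential family
\begin{equation}\label{eq:beta}
k(z\cd u)=c(u)\prod_{l=1}^p(z+a_l)^{\theta_l(u)},\qquad \theta(u)=\beta+\Theta\psi(u),\qquad z\in[0,1],
\end{equation}
where $c(u)$ is the normalizing constant.

\begin{proposition}\label{prop:param}
The density \eqref{eq:beta} is quadratically complete for every $\beta$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\Theta$ has rank $e$, and the absolute values in each of its rows sum to less than $1/2$;
\item $p>4d$, and $\Theta$ lies outside a certain meagre set of Lebesgue measure zero.
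\end{enumerate}
\end{proposition}

\begin{proof}
We first show that $t(u,u')=\theta(u)+\theta(u')$, taken modulo $\mathbb Z^p$, separates pairs. The vector $\psi(u)+\psi(u')$ determines $u+u'$ and
\[
(u-u')(u-u')^\top=2(uu^\top+u'u'^\top)-(u+u')(u+u')^\top ,
\]
and hence it determines the unordered pair. It is therefore enough that $\Theta\xi\notin\mathbb Z^p$ for every non-zero vector of the form $\xi=\psi(u)+\psi(u')-\psi(w)-\psi(w')$.

In case (a), we have $\xi\in[-2,2]^e$, so $0<\|\Theta\xi\|_\infty<1$. In case (b), we count dimensions, as in \citet{syc91}. Let $\Omega\subseteq\R^{4d}$ be the open set of quadruples with $\xi\ne0$. The map $\R^{p\times e}\times\Omega\to\R^p$ given by $\Theta\xi$ is a submersion. The preimage of a point of $\mathbb Z^p$ is thus a manifold of dimension $pe+4d-p<pe$. Its projection to $\R^{p\times e}$ is null and $\sigma$-compact, and so also meagre. We exclude the union of these countably many projections.

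Now suppose that $K^{(2)}\sigma=0$ on an open interval containing $z_0$. Define an entire function on $\mathbb C^p$ by $\Lambda(\zeta)=\int e^{\langle\zeta,t\rangle}(c\otimes c)\,d\sigma$, and put $\zeta(z)=(\log(z+a_l))_{l\le p}$. Then $\Lambda(\zeta(z))=K^{(2)}\sigma(z)=0$ near $z_0$. Continue this identity analytically along a closed curve in $\mathbb C\setminus\{-a_1,\dots,-a_p\}$ based at $z_0$. The winding numbers around the $p$ points can be chosen freely, so
\[
\Lambda\big(\zeta(z_0)+2\pi\mathrm i\,b\big)=0\qquad\text{for all } b\in\mathbb Z^p .
\]
These numbers are the Fourier coefficients of the image of $e^{\langle\zeta(z_0),t\rangle}(c\otimes c)\,\sigma$ under $t$ modulo $\mathbb Z^p$. This image is therefore zero, and the two parts of Lemma~\ref{lem:crit} finish the proof.
\end{proof}

\subsection{Gaussian process priors}

Logistic Gaussian processes are a common prior for conditional densities \citep{tzg10}. Let $\cU=[0,1]^d$, and let $B$ be a Brownian motion with values in $C(\cU)$ such that the law of $B(1)$ has full support. Let $W\colon[0,1]\to C(\cU)$ be a random function. We assume that, for some integer $r\geq0$, almost surely $W$ is $r$ times continuously differentiable and $W^{(r)}-B$ is Lipschitz. For example, $W$ may have covariance $\kappa(u,u')\kappa'(z,z')$, where $\kappa$ is squared exponential and $\kappa'$ is the covariance of $r$-fold integrated Brownian motion. Any smooth function may be added to such a $W$.

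\begin{proposition}\label{prop:gp}
Almost surely, the density $k(z\cd u)=c(u)\exp\{W(z)(u)\}$ on $[0,1]$ is quadratically complete.
\end{proposition}

\begin{proof}
Fix a rational $z\in(0,1)$ and a non-empty open set $O\subseteq C(\cU)$. The events $\sqrt q\,\{B(z+1/q)-B(z)\}\in O$, for $q\geq1$, all have the same positive probability. So infinitely many occur with positive probability, and by Blumenthal's zero--one law with probability one. Let $O$ run through a countable base. We find that almost surely, for every rational $z\in(0,1)$ and every $f\in C(\cU)$, there is a sequence $h\downarrow0$ along which
\begin{equation}\label{eq:incr}
h^{-1/2}\big\{W^{(r)}(z+h)-W^{(r)}(z)\big\}\to f\quad\text{uniformly on }\cU .
\end{equation}
Fix such a realization and a non-empty open interval $I\subseteq(0,1)$. Put $\Phi(z)=W(z)\oplus W(z)$. Let $\mathcal N$ be the linear space of symmetric $\sigma$ with $\int e^{\Phi(z)}d\sigma=0$ for all $z\in I$. The factor $c\otimes c$ can be absorbed into $\sigma$, so by Lemma~\ref{lem:crit}(a) it suffices to prove that $\mathcal N=\{0\}$.

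Along the sequence in \eqref{eq:incr}, we have
\begin{equation}\label{eq:incr2}
h^{-1/2}\big\{(e^\Phi)^{(r)}(z+h)-(e^\Phi)^{(r)}(z)\big\}\to(f\oplus f)\,e^{\Phi(z)}\quad\text{uniformly on }\cU^2 .
\end{equation}
For $r=0$, this is the first-order expansion of the exponential. For $r\ge1$, write $(e^\Phi)^{(r)}=(\Phi^{(r)}+Q)e^\Phi$, where $Q$ is a polynomial in $\Phi',\dots,\Phi^{(r-1)}$. Both $Q$ and $e^\Phi$ are continuously differentiable, so their increments are $O(h)$, and \eqref{eq:incr2} follows.

Let $\sigma\in\mathcal N$. Differentiating $r$ times and using \eqref{eq:incr2}, we obtain $\int(f\oplus f)e^{\Phi(z)}d\sigma=0$ for rational $z\in I$, and by continuity for all $z\in I$. Thus $\mathcal N$ is closed under multiplication by $f\oplus f$ for every $f\in C(\cU)$. It is then closed under multiplication by
\[
f\otimes f=\tfrac12\big\{(f\oplus f)^2-f^2\oplus f^2\big\}.
\]
Taking $f=ge^{-W(z_0)}$ with $z_0\in I$ gives $\int g\otimes g\,d\sigma=0$ for all $g\in C(\cU)$. By polarization and symmetry, $\sigma=0$.
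\end{proof}

\subsection{Additive noise and count data}

The proof of the next result adapts the category method of \citet{kau67} for constructing rationally independent sets. We give $C(\R^d)$ the topology of locally uniform convergence.

\begin{proposition}\label{prop:anm}
There are a Borel set $\cU\subseteq\R^d$ of full Lebesgue measure and a residual set of $f\in C(\R^d)$ such that, for every $\tau>0$, the kernel $u\mapsto N(f(u),\tau^2)$ is quadratically complete on $\cU$.
\end{proposition}

\begin{proof}
Choose compact sets $E_1\subseteq E_2\subseteq\cdots$, consisting of points with only irrational coordinates, whose union $\cU$ has full measure. Let $T_q$ be the compact set of $(u,u',w,w')\in E_q^4$ such that
\[
\max(|u-w|,|u'-w'|)\geq 1/q\quad\text{and}\quad\max(|u-w'|,|u'-w|)\ge1/q .
\]
The set $O_q$ of $f$ with $f(u)+f(u')\ne f(w)+f(w')$ throughout $T_q$ is open. It is also dense. Indeed, given $f$, a fine rational grid cuts $E_q$ into finitely many disjoint compact pieces of diameter less than $1/q$, on each of which $f$ is nearly constant. By Tietze's theorem, a uniformly small change makes $f$ constant on each piece, with values that are linearly independent over $\mathbb Q$. The equality $f(u)+f(u')=f(w)+f(w')$ then forces the two pairs to occupy the same pieces, which does not happen on $T_q$.

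Let $f\in\bigcap_qO_q$, so that $t=f\oplus f$ separates pairs on $\cU^2$. With $h=\exp\{-(f^2\oplus f^2)/2\tau^2\}$, we have
\[
K^{(2)}\sigma(z)=\frac{e^{-z^2/\tau^2}}{2\pi\tau^2}\int e^{zt/\tau^2}h\,d\sigma .
\]
The integrand is bounded when $z$ stays in a bounded subset of $\mathbb C$, so the integral is entire. If it vanishes on an interval, then it vanishes on the imaginary axis, and the image of $h\sigma$ under $t$ has zero Fourier transform. Lemma~\ref{lem:crit} now applies.
\end{proof}

\begin{proposition}\label{prop:poisson}
Let $\cU$ be countable, and let $f\colon\cU\to\R$ be bounded above, with the family $(f(u))_{u\in\cU}$ linearly independent over $\mathbb Q$. Then the Poisson kernel with mean $e^{f(u)}$ is quadratically complete.
\end{proposition}

\begin{proof}
Express the measures in a product of quadratic forms in a common basis $\mu_1,\dots,\mu_r$. The product becomes a non-zero homogeneous polynomial, of degree $m$ say, in $K\mu_1,\dots,K\mu_r$. As in Lemma~\ref{lem:crit}(a), it equals $\int\prod_{l\le m}k(z\cd u_l)\,d\sigma$ for a non-zero signed measure $\sigma$ on $\cU^m$ that is invariant under permutations. This integral is $(z!)^{-m}\int t^zh\,d\sigma$, where
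\[
t=\exp\Big\{\sum_lf(u_l)\Big\},\qquad h=\exp\Big\{-\sum_le^{f(u_l)}\Big\}.
\]
Suppose that it vanishes for $z=0,1,2,\dots$. The image of $h\sigma$ under $t$ then has bounded support and zero moments, so it is zero. By rational independence, each fibre of $t$ consists of the permutations of a single point, and $h\sigma$ gives these equal mass. Hence $\sigma=0$, a contradiction.
\end{proof}

\subsection{Typical mechanisms cannot be fine-tuned}

We can now present the consequence for SCMs. Each class below is specified for one mechanism at a time, and does not depend on the graph.

\begin{theorem}\label{thm:generic}
An SCM is faithful to its graph if every node without input is non-constant, and every other node has a mechanism of one of the following kinds:
\begin{enumerate}[(a)]
\item a density in the residual subset of $\mathcal D_d^r$ given by Proposition~\ref{prop:baire};
\item a density \eqref{eq:beta} with $\Theta$ as in Proposition~\ref{prop:param};
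\item a realization of the prior in Proposition~\ref{prop:gp}, outside its exceptional null set;
\item $X_v=f(U_v)+\eta_v$, where $\eta_v$ is centred, non-degenerate, and normal, $f$ is in the residual set of Proposition~\ref{prop:anm}, and $U_v$ has a Lebesgue density;
\item a Poisson kernel as in Proposition~\ref{prop:poisson}.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (d), the full-measure set of Proposition~\ref{prop:anm} contains $U_v$ almost surely and can serve as the input space. So all mechanisms are quadratically complete, and Theorem~\ref{thm:main} applies.
\end{proof}

If all equations are additive as in (d), then the inputs have densities as soon as each $L_v$ has a Lebesgue density or is absent.

The classical null-set theorems give probability one to faithfulness when the parameters have a \emph{joint} density. In the present families only the marginal laws matter.

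\begin{corollary}
Suppose that the mechanisms of an SCM are drawn at random, with an arbitrary joint law. Suppose that, marginally, each either follows the prior of Proposition~\ref{prop:gp}, or has the form \eqref{eq:beta} with $p>4d$ and an absolutely continuous $\Theta$. Then the SCM is almost surely faithful.
\end{corollary}

\begin{proof}
A finite union of null events is null.
\end{proof}

In particular, every mechanism may be a deterministic function of a single one.

\section{Uniformly consistent structure learning}\label{sec:uniform}

We now turn to near-cancellations. Fix integers $D$ and $\Delta\geq1$, and a number $\delta>0$. For $0\le d\le D$, let $\cK_d$ be any compact set of quadratically complete densities in $\mathcal D^0_d$. Let $\mathcal M$ be the class of all SCMs, with any number of nodes, such that:
\begin{enumerate}[(i)]
\item every $X_v$ takes values in $[0,1]$, every $L_v$ in a unit cube, and every mechanism belongs to some $\cK_d$;
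\item every node has at most $\Delta$ neighbours;
\item for every arc $a\leftrightarrow b$, we have $\mathrm{Cov}(f(L_a),g(L_b))\ge\delta$ for some $1$-Lipschitz functions $f$ and $g$ bounded by one.
\end{enumerate}
The mechanisms are chosen freely from the sets $\cK_d$, with no condition linking different nodes. These sets can be large. In the family \eqref{eq:beta} with $p>4d$, inner regularity allows them to cover all but an arbitrarily small fraction of any box of parameters.

Writing $p$ for the marginal densities of a model in $\mathcal M$, we measure conditional dependence by
\[
\gamma(i,j\cd C)=\sup_x\big|p(x_i,x_j,x_C)\,p(x_C)-p(x_i,x_C)\,p(x_j,x_C)\big| ,
\]
where $p(x_\varnothing)=1$.

\begin{lemma}\label{lem:equi}
For each $b$, the densities of the vectors $X_J$ with $|J|\le b$, over all models in $\mathcal M$, are uniformly bounded and equicontinuous.
\end{lemma}

\begin{proof}
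By compactness, the densities in the sets $\cK_d$ have a common upper bound $M\geq1$, and their logarithms have a common modulus of continuity $w$. We have
\[
p(x_J)=\E\int\prod_{v\in V}k_v(x_v\cd x_{\pa(v)},L_v)\,dx_{V\setminus J}.
\]
Bound the factors with $v\in J$ by $M$, and integrate the other variables in reverse order. This gives $p\le M^b$. At most $(\Delta+1)b$ factors involve $x_J$. Hence moving $x_J$ by a distance $h$ changes the logarithm of the integrand, and so also $\log p$, by at most $(\Delta+1)b\,w(h)$.
\end{proof}

\begin{theorem}\label{thm:strong}
For all integers $s$ and $\ell$ there is a $\lambda>0$ with the following property. In every model in $\mathcal M$, if $|C|\le s$ and distinct nodes $i$ and $j$ are joined by a walk of length at most $\ell$ that is connecting given $C$, then $\gamma(i,j\cd C)\ge\lambda$. In particular, $\lambda$ does not depend on the number of nodes.
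\end{theorem}

\begin{proof}
Suppose otherwise, and take a sequence of models, walks, and sets $C$ along which $\gamma(i,j\cd C)\to0$. For each, form the sequential model from the proof of Theorem~\ref{thm:walk}. It has at most $\ell+s+1$ mechanisms, and for each arrow $a\to v$ of $H$ the variable $Y_a$ is a block of coordinates of $U_v$. After relabelling and passing to a subsequence, we may assume that $H$, the order, the walk, the set $C$, all dimensions, and the positions of these blocks are the same throughout.

Pass to a further subsequence along which the following converge:
\begin{itemize}
\item the joint law of $(Y_R,U_1,Y_1,\dots,U_m,Y_m)$, weakly, as it lives on a fixed cube;
\item each density $k_v$, uniformly, to a member of the same $\cK_d$;
\item the functions $f$ and $g$ attached to each arc, uniformly;
\item the density of $(Y_i,Y_j,Y_C)$, uniformly.
\end{itemize}
The last two use the Arzel\`a--Ascoli theorem and, for the density, Lemma~\ref{lem:equi}.

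We check that the limit is a sequential model with graph $H$. Write $T_v=(Y_R,U_1,Y_1,\dots,U_v)$. Property (i) of Definition~\ref{def:seq} says that
\[
\E\,\chi(T_v,Y_v)=\E\int_0^1\chi(T_v,z)\,k_v(z\cd U_v)\,dz
\]
for all continuous $\chi$. This identity passes to the limit, and the limiting $k_v$ is quadratically complete. Property (ii) consists of equalities between coordinates, which define a closed set. Properties (iii) and (iv) hold since the covariances along the arcs remain at least $\delta$.

By Proposition~\ref{prop:seq}, $Y_i\ci Y_j\cd Y_C$ fails in the limit. On the other hand, the limiting density has $\gamma(i,j\cd C)=0$ by uniform convergence, which gives $Y_i\ci Y_j\cd Y_C$. This is a contradiction.
\end{proof}

The Markov equivalence class of a maximal ancestral graph is represented by its partial ancestral graph. By \citet{zha08}, the orientation rules of the FCI algorithm compute it from the skeleton together with a separating set $S_{ij}$ for each non-adjacent pair. The rules consult $S_{ij}$ only for paths
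\begin{equation}\label{eq:disc}
\langle i,v_1,\dots,v_r,w,j\rangle,\qquad r\geq0,
\end{equation}
of the true graph in which $i$ and $j$ are not adjacent and each $v_t$ is a collider and a parent of $j$. These are the V-configurations ($r=0$) and the discriminating paths ($r\ge1$). The rules declare $w$ a collider on the path if and only if $w\notin S_{ij}$.

\begin{theorem}\label{thm:learn}
Fix $s$. Consider the models in $\mathcal M$ on $n\geq2$ nodes in which any two non-adjacent nodes are separated by a set of size at most $s$; for DAGs, $s=\Delta$ always suffices. There are a constant $c$ and a constraint-based algorithm, depending only on $\mathcal M$ and $s$, with the following property. For every such model and every $\alpha\in(0,1)$, given $N\ge c\log(n/\alpha)$ independent samples, the algorithm performs $O(n^{s+2})$ tests and returns the Markov equivalence class of the causal graph with probability at least $1-\alpha$.
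\end{theorem}

\begin{proof}
Take $\lambda$ from Theorem~\ref{thm:strong} with $\ell=\Delta+1$. Estimate the density of every $X_J$ with $|J|\le s+2$ by a histogram on a regular grid, and let $\hat\gamma$ be the plug-in estimate of $\gamma$. By the boundedness in Lemma~\ref{lem:equi}, there is an $\varepsilon>0$ such that $|\hat\gamma-\gamma|<\lambda/2$ whenever all histograms are uniformly within $\varepsilon$ of the densities. By equicontinuity, a mesh that does not depend on $n$ makes the bias at most $\varepsilon/2$. There are $O(n^{s+2})$ cells in total. By Hoeffding's inequality and a union bound, all histograms are within $\varepsilon/2$ of their means with probability at least $1-\alpha$, provided that $N\ge c\log(n/\alpha)$ for a suitable $c$. We work on this event.

For each pair $i,j$, the algorithm looks for a set $S_{ij}\subseteq V\setminus\{i,j\}$ of size at most $s$ with $\hat\gamma(i,j\cd S_{ij})<\lambda/2$. It joins $i$ and $j$ if there is none, and then applies the orientation rules. A set is found for every non-adjacent pair, by Lemma~\ref{lem:markov}. Any set that is found has $\gamma<\lambda$, so no walk of length at most $\Delta+1$ between $i$ and $j$ is connecting given it. Since an edge is such a walk, the skeleton is correct.

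The set $S_{ij}$ need not separate $i$ and $j$, but it still leads to the correct orientations. Consider a path \eqref{eq:disc}. The nodes $v_1,\dots,v_r,w$ are neighbours of $j$, so the path has length $r+2\le\Delta+1$. If $v_t$ were the first of $v_1,\dots,v_r$ outside $S_{ij}$, then $\langle i,v_1,\dots,v_t,j\rangle$ would be connecting given $S_{ij}$. Hence all the $v_t$ are in $S_{ij}$. Since \eqref{eq:disc} is itself not connecting, $w$ is a collider on it if and only if $w\notin S_{ij}$. The rules therefore make the same decisions as they would with true separating sets.
\end{proof}

\begin{remark}
The order $\log n$ is optimal when $\cK_0$ and $\cK_1$ are non-empty. The graphs with a single arrow form $\binom n2$ Markov equivalence classes. With one fixed density from each of $\cK_0$ and $\cK_1$, the Kullback--Leibler divergence between any two of the resulting distributions is bounded independently of $n$. By Fano's inequality, an error probability of at most $1/2$ requires $N=\Omega(\log n)$.
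\end{remark}

\section{Summary and discussion}\label{sec:summary}

We showed that faithfulness follows from a property that each mechanism has or lacks on its own, and that this property is generic among smooth conditional densities and in several other families. In these families, every violation of faithfulness can be traced to an individually exceptional mechanism. By Theorem~\ref{thm:walk}, one must be present on each cancelled walk or in the conditioning set. The same locality gives a bound on near-cancellations that does not deteriorate as the graph grows, and with it uniform consistency under assumptions that place no joint restriction on the mechanisms.

Quadratic completeness is a sufficient condition, and many familiar faithful models do not satisfy it. It fails when the output has finitely many values and the input space has at least two points, because every output value is a zero of some quadratic form. It also fails for the usual linear Gaussian mechanisms, and Example~\ref{ex:linear} shows that no generic condition could work there. The typical functions in Proposition~\ref{prop:anm} are continuous but not smooth, and we do not know whether additive noise models built from typical smooth functions can be tuned to cancel. Whether the mechanisms of a particular system are typical remains a modelling question.

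The constant in Theorem~\ref{thm:strong} comes from a compactness argument and may be very small. Explicit bounds, for instance for the family \eqref{eq:beta}, would be valuable. Finally, our induction uses acyclicity. It covers feedback that unfolds in discrete time, but extending it to cyclic models of equilibrium, or to selection on an event, would need further ideas.

\end{document}
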